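\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator*{\esslim}{ess\,lim}

\title[A proof by one test function]{Entropy solutions with Dirac masses versus\\ discontinuous viscosity solutions:\\ A proof by one test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a bounded Lipschitz function $H$, Bertsch, Smarrazzo, Terracina and Tesei proved that the measure-valued entropy solution of $u_t+[H(u)]_x=0$ is the space derivative of the discontinuous viscosity solution of $U_t+H(U_x)=0$. We give a short proof which approximates neither the equations nor the data. If $\varphi$ touches the primitive $U$ from above, we insert $[U-\varphi+\ep]_+$ in a single entropy inequality. One computation covers regular points, jumps and the boundary. By a separate barrier argument we show that an upward jump disappears in finite time unless $H$ is constant near $+\infty$, as those authors conjectured.
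\end{abstract}

\maketitle

\section{Introduction}

Given a function
$$
H\in W^{1,\infty}(\R),\leqno{(H_1)}
$$
with no convexity assumption, we compare the Cauchy problems
$$
U_t+H(U_x)=0\ \text{ in }\R\times\R^+,\qquad U(\cdot,0)=U_0,\leqno{(HJ)}
$$
$$
u_t+[H(u)]_x=0\ \text{ in }\R\times\R^+,\qquad u(\cdot,0)=u_0:=U_0'.\leqno{(CL)}
$$
The datum $U_0$ may jump at finitely many points $x_1,\dots,x_p$, where $u_0$ then has Dirac masses. Because $H$ is bounded, each singularity lasts for a positive \emph{waiting time}.

Bertsch, Smarrazzo, Terracina and Tesei proved that $(HJ)$ is well posed for discontinuous viscosity solutions \cite{HJ}. They also proved that $(CL)$ is well posed for measure-valued entropy solutions which satisfy a \emph{compatibility condition} at the points $x_j$ \cite{Uniq,CL}. In \cite[Theorem 4.1]{BSTT} they identified the two solutions, on the line and on intervals with infinite boundary data. Writing $u_r$ for the density of $u$ and $u_s$ for its singular part, they showed that for every $t$
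\begin{equation}\label{link1}
U(\cdot,t)=U_0-\int_0^tH(u_r(\cdot,\sigma))\,d\sigma\quad\text{a.e.,}
\end{equation}
\begin{equation}\label{link2}
U_x(\cdot,t)=u(t),\qquad u_s(t)=\sum_{j=1}^p\big[U(x_j^+,t)-U(x_j^-,t)\big]\delta_{x_j}.
\end{equation}

Their proof starts from parabolic problems with smooth data and $BV$ estimates. It takes successive limits in the viscosity, the two boundary values, the initial datum and the interval. The resulting pieces are glued by means of weak traces of the flux, with an induction on the number of singularities. For solutions without singular part, the usual proofs also rely on an approximation: front tracking \cite{KR,AS}, vanishing viscosity (see for instance \cite{MW}), or numerical schemes, as in the treatment of junctions in \cite{FIM}. The stationary case is treated directly in \cite{Ca}.

We show from the definitions that \eqref{link1} is a viscosity solution. Suppose that $\varphi$ touches $U$ from above at a point where $\varphi_x=k$ and $\varphi_t+H(k)>0$. Test the inequality for the entropy $[u-k]_-$ with $[U-\varphi+\ep]_+$. The terms which are quadratic in $U$ cancel, and what remains has the wrong sign unless $u\ge k$ near the point. But then $U-\varphi$ increases along a segment going backward in time and to the right, which is impossible at a maximum. Only the right side of the point is needed. The compatibility condition says precisely that the test function may be used on one side of a Dirac mass, so jumps and boundary points require no further idea.

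The closest earlier argument known to us is that of De Lellis, Otto and Westdickenberg \cite{DOW}; see also Blaser and Rivi\`ere \cite{BR}. For bounded solutions and a strictly convex flux, they obtain the viscosity inequality by integrating over sublevel sets of $U-\varphi$. The idea of testing an entropy inequality with a truncation of $U-\varphi$ goes back to \cite{DOW}. Our contribution is the choice of a one-sided Kru\v zkov entropy at the level $k=\varphi_x$. It gives the integrand a pointwise sign, needs neither convexity nor a bound on $u$, and works up to the boundary.

We quote two published results, which the statement of \cite[Theorem 4.1]{BSTT} already presupposes: existence for $(CL)$ and uniqueness of viscosity solutions. Neither relates the two equations. The passage from entropy to viscosity solutions uses neither of them. They serve, as in \cite{BSTT}, to reverse this passage and to give uniqueness. No result of \cite{BSTT} is used.

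In \cite{BSTT} the correspondence is applied to waiting times. It is conjectured there that an upward jump has a finite waiting time whenever $H$ is not constant near $+\infty$, and this is proved under additional conditions on $U_0$ or on $H$. We prove the conjecture; we know of no earlier proof. The comparison principle \cite[Theorem 4.2]{BSTT}, a tool for those partial results, is not needed and is not discussed.

Sections \ref{notation} and \ref{preli} fix the setting, and Section \ref{resu} states the results. The correspondence is proved in Section \ref{proof1}. Section \ref{proof2}, on waiting times, is independent of that proof.

\section{Notation}\label{notation}

Throughout, $\Omega=(a,b)$ with $-\infty\le a<b\le\infty$, and $Q=\Omega\times(0,T)$. Given $\J=\{x_1<\dots<x_p\}\subset\Omega$, possibly empty, we call $I_1,\dots,I_{p+1}$ the components of $\Omega\setminus\J$, from left to right.

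\subsection{Radon measures}
Let $\M(\Omega)$ be the space of signed Radon measures on $\Omega$, with duality $\langle\cdot,\cdot\rangle$. We write $\mu=\mu_r\,dx+\mu_s^+-\mu_s^-$ for the Lebesgue and Jordan decompositions of $\mu$. A map belongs to $C([0,T];\M(\Omega))$ if it is continuous in total variation on every compact subset of $\Omega$. If $u$ is such a map, so are $u_r$ and $u_s^\pm$.

\subsection{Functions and envelopes}
Let $L>0$ be a Lipschitz constant of $H$, and let $[\xi]_\pm=\max\{\pm\xi,0\}$. The one-sided Kru\v zkov entropies and their fluxes are
$$
\eta_k^\pm(\xi)=[\xi-k]_\pm,\qquad
q_k^\pm(\xi)=\begin{cases}\pm[H(\xi)-H(k)]&\text{if }\pm(\xi-k)>0,\\ 0&\text{otherwise.}\end{cases}
$$
Thus $|q_k^\pm|\le L\eta_k^\pm$ and $|q_k^\pm|\le2\|H\|_\infty$.

For $U\in L^\infty_{\rm loc}(\overline Q)$, the envelopes $U^*,U_*:\overline Q\to\R$ are the essential upper and lower limits of $U$ from within $Q$, and likewise for functions on $\Omega$. We call $U_0$ \emph{piecewise continuous with jump set $\J$} if its restriction to each $I_j$ has a representative in $C(\overline I_j)$, and $U_0(x_j^+)\ne U_0(x_j^-)$ for all $j$.

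\section{Definitions and preliminary results}\label{preli}

The definitions are those of \cite{BSTT,HJ,CL}. Fix $m_1,m_2\in\{-\infty,+\infty\}$. Conditions at an infinite endpoint of $\Omega$ are always omitted, so the problems below include those on half-lines, as well as $(CL)$ and $(HJ)$.

\subsection{Conservation law}
We assume that
$$
\begin{cases}
u_0\in\M(\Omega),\text{ and $|u_0|$ is finite on bounded subsets of }\Omega,\\
u_{0s}=\sum_{j=1}^pc_j\delta_{x_j}\text{ with }c_j\neq0.
\end{cases}\leqno{(H_2)}
$$

\begin{definition}\label{defent}
An \emph{entropy solution} in $Q$ with datum $u_0$ is a map $u\in C([0,T];\M(\Omega))$ with $u(0)=u_0$ such that, for all $k\in\R$ and $0\le\zeta\in C^1_c(Q)$,
\begin{gather}
\int_0^T\langle u(t),\zeta_t\rangle\,dt+\iint_QH(u_r)\zeta_x=0,\label{weak}\\
\int_0^T\langle u_s^\pm(t),\zeta_t\rangle\,dt+\iint_Q\big\{\eta_k^\pm(u_r)\zeta_t+q_k^\pm(u_r)\zeta_x\big\}\ge0.\label{ent}
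\end{gather}
\end{definition}

Given \eqref{weak}, the inequalities \eqref{ent} are equivalent to the inequality for $|u-k|$, by addition and subtraction. Continuity in time is part of the well-posedness class of \cite{CL}, and holds for all the entropy solutions considered in \cite[Section 3.1]{BSTT}. It allows us to state the initial condition as $u(0)=u_0$.

The following facts are known \cite{CL}; we include their proof.

\begin{lem}\label{basic}
Let $(H_1)$, $(H_2)$ hold, let $u$ be an entropy solution and let $t\in[0,T]$.
\begin{itemize}
\item[$(i)$] $\langle u(t)-u_0,\rho\rangle=\int_0^t\!\int_\Omega H(u_r)\rho'$ for all $\rho\in C_c^1(\Omega)$.
\item[$(ii)$] $|u(t)|(I)\le|u_0|(I)+4\|H\|_\infty t$ for every bounded open interval $I\subseteq\Omega$.
\item[$(iii)$] $u_s(t)=\sum_jC_j(t)\delta_{x_j}$, where each $C_j/c_j$ is continuous, nonnegative and nonincreasing.
\end{itemize}
\end{lem}

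\begin{proof}
Take $\zeta=\rho(x)h(\cdot)$ and let $h$ tend to the characteristic function of $(\sigma,t)$. Then \eqref{weak} gives $(i)$, and \eqref{ent} gives, for $\rho\ge0$,
$$
\big\langle\eta_k^\pm(u_r(t))+u_s^\pm(t),\rho\big\rangle\le\big\langle\eta_k^\pm(u_r(\sigma))+u_s^\pm(\sigma),\rho\big\rangle+\int_\sigma^t\!\!\int_\Omega q_k^\pm(u_r)\rho'.
$$
For $(ii)$, add the two inequalities with $k=0$, $\sigma=0$, and let $\rho\uparrow\chi_I$ with $\int|\rho'|\le2$. Letting instead $k\to\pm\infty$, dominated convergence gives $u_s^\pm(t)\le u_s^\pm(\sigma)$, whence $(iii)$.
\end{proof}

The \emph{waiting time} at $x_j$ is $t_j:=\sup\{t\in[0,T]\mid C_j(t)\ne0\}>0$.

\begin{definition}\label{defD}
We say that \emph{$u=\pm\infty$ at $y^+$ until time $\tau$} if
\begin{equation}\label{bc}
\esslim_{x\to y^+}\int_0^\tau q_k^\mp(u_r(x,t))\,\beta(t)\,dt\le0\quad\text{for all }k\in\R,\ 0\le\beta\in C^1_c(0,\tau).
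\end{equation}
At $y^-$ the definition is the same, with $x\to y^-$ and the inequality reversed.

An entropy solution solves the \emph{singular Dirichlet problem} $(D)$ if $u=m_1$ at $a^+$ and $u=m_2$ at $b^-$ until time $T$. It satisfies the \emph{compatibility condition} if, for every $j$, $u=(\operatorname{sgn}c_j)\infty$ at both $x_j^+$ and $x_j^-$ until time $t_j$.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.5]{CL}}]\label{exist}
If $\Omega=\R$ and $(H_1)$, $(H_2)$ hold, there exists an entropy solution $u\in C([0,T];\M(\R))$ which satisfies the compatibility condition.
\end{theorem}

\subsection{Hamilton-Jacobi equation}

\begin{definition}\label{defN}
A function $U\in L^\infty_{\rm loc}(\overline Q)$ is a \emph{viscosity solution of the singular Neumann problem} $(N)$ with datum $U_0$ if
\begin{equation}\label{ic}
U^*(\cdot,0)=(U_0)^*,\qquad U_*(\cdot,0)=(U_0)_*\quad\text{in }\overline\Omega,
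\end{equation}
and the following holds for every $C^1$ function $\varphi$, local extrema being taken relative to $\overline\Omega\times(0,T]$:
\begin{itemize}
\item[$(i)$] $\varphi_t+H(\varphi_x)\le0$ at each local maximum point of $U^*-\varphi$ which lies in $Q$, or on $x=a$ if $m_1=+\infty$, or on $x=b$ if $m_2=-\infty$;
\item[$(ii)$] $\varphi_t+H(\varphi_x)\ge0$ at each local minimum point of $U_*-\varphi$ which lies in $Q$, or on $x=a$ if $m_1=-\infty$, or on $x=b$ if $m_2=+\infty$.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Theorem 3.4]{HJ}}]\label{uniq}
Let $(H_1)$ hold and let $U_0$ be piecewise continuous with finite jump set $\J$.
\begin{itemize}
\item[$(i)$] Any two viscosity solutions of $(N)$ agree a.e.\ in $Q$.
\item[$(ii)$] On $I_j\times(0,T)$ the solution has a representative $U_j\in C(\overline I_j\times[0,T])$. The jump $J_t(x_j):=U_{j+1}(x_j,t)-U_j(x_j,t)$ is nonzero before a waiting time $\tau_j>0$ and zero after it.
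\end{itemize}
\end{theorem}

Part $(ii)$ is needed only for the results on waiting times. A solution of either problem is \emph{global} if it is a solution for every $T$; its waiting times then lie in $(0,\infty]$.

\subsection{Symmetries}
All the definitions above, and formula \eqref{link1}, are invariant under the maps
$$
\big(H(\xi),\,U(x,t),\,u(x,t)\big)\mapsto\big(-H(-\xi),\,-U(x,t),\,-u(x,t)\big),\leqno{(S_1)}
$$
$$
\big(H(\xi),\,U(x,t),\,u(x,t)\big)\mapsto\big(H(-\xi),\,U(-x,t),\,-u(-x,t)\big).\leqno{(S_2)}
$$
Indeed, both turn $\eta_k^\pm$ into $\eta_{-k}^\mp$, while $q_k^\pm$ becomes $q_{-k}^\mp$ under $(S_1)$ and $-q_{-k}^\mp$ under $(S_2)$. Both reverse the signs of the jumps, the masses and the boundary data. In addition, $(S_1)$ exchanges maxima and minima, and $(S_2)$ exchanges left and right.

\section{Results}\label{resu}

\subsection{Conservation law versus Hamilton-Jacobi equation}
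The derivative $u_0=U_0'$ satisfies $(H_2)$, with $c_j=U_0(x_j^+)-U_0(x_j^-)$, exactly when
$$
\begin{cases}
U_0\text{ is piecewise continuous with finite jump set }\J,\\
U_0\in W^{1,1}_{\rm loc}(\overline I_j)\text{ for }j=1,\dots,p+1.
\end{cases}\leqno{(H_3)}
$$
The following is \cite[Theorem 4.1]{BSTT}.

\begin{theorem}\label{main}
Let $\Omega$ be any open interval, let $(H_1)$ and $(H_3)$ hold, and let $u_0=U_0'$.
\begin{itemize}
\item[$(i)$] Let $u$ be an entropy solution of $(D)$ which satisfies the compatibility condition, and define $U$ by \eqref{link1}. Then $U$ is the unique viscosity solution of $(N)$, and \eqref{link2} holds for all $t\in[0,T]$.
\item[$(ii)$] Let $U$ be the viscosity solution of $(N)$. Then $u:=U_x$ belongs to $C([0,T];\M(\Omega))$ and is the unique entropy solution of $(D)$ which satisfies the compatibility condition. Moreover, \eqref{link1} and \eqref{link2} hold for all $t\in[0,T]$.
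\end{itemize}
\end{theorem}

Since $T$ is arbitrary, the same is true of global solutions.

\subsection{Waiting time for global solutions}

\begin{theorem}\label{wait}
Let $(H_1)$ hold, let $U_0$ be piecewise continuous with finite jump set, and let $U$ be the global viscosity solution of $(N)$. Suppose that $J_0(x_j)>0$.
\begin{itemize}
\item[$(i)$] If $A:=\limsup_{\xi\to\infty}H(\xi)-\liminf_{\xi\to\infty}H(\xi)>0$, then $\tau_j\le J_0(x_j)/A$.
\item[$(ii)$] If $H$ is not constant on any half-line $(c,\infty)$, then $\tau_j<\infty$.
\end{itemize}
If $J_0(x_j)<0$, the same holds with $|J_0(x_j)|$, limits at $-\infty$ and half-lines $(-\infty,c)$.
\end{theorem}

Part $(i)$ is known \cite{HJ,BSTT}. Part $(ii)$ is the conjecture of \cite{BSTT}. Its hypothesis cannot be dropped: if $H$ is constant on $(c,\infty)$ and $k>c$, then $kx+\chi_{\{x>0\}}-H(k)t$ is a solution whose jump persists forever. By \eqref{link2} we have $t_j=\tau_j$, and so:

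\begin{corollary}
Under $(H_1)$ and $(H_2)$, Theorem \ref{wait} holds for the global entropy solution of $(D)$ which satisfies the compatibility condition, with $t_j$ and $c_j$ in place of $\tau_j$ and $J_0(x_j)$.
\end{corollary}

\section{$(D)$ versus $(N)$: proof of Theorem \ref{main}}\label{proof1}

\subsection{The test function}

\begin{lem}\label{key}
Let $(H_1)$ hold and let $R=(y,z)\times(\sigma,\bar t\,)$ be a bounded rectangle. Let $U\in C(\overline R)\cap W^{1,1}(R)$ satisfy $U_t+H(U_x)=0$ a.e., and let $\varphi\in C^1(\overline R)$. Suppose that $U-\varphi$ has a local maximum relative to $\overline R$ at $P=(\bar x,\bar t\,)$, where $y\le\bar x<z$. Set
$$
k=\varphi_x(P),\qquad\eta=\eta_k^-(U_x),\qquad q=q_k^-(U_x),
$$
and assume that
\begin{equation}\label{h1}
\iint_R\{\eta\,\zeta_t+q\,\zeta_x\}\ge0\quad\text{for all }0\le\zeta\in C_c^1(R).
\end{equation}
If $\bar x=y$, assume also that
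\begin{equation}\label{h2}
\esslim_{x\to y^+}\int_\sigma^{\bar t}q(x,t)\beta(t)\,dt\le0\quad\text{for all }0\le\beta\in C_c^1(\sigma,\bar t\,).
\end{equation}
Then $\varphi_t(P)+H(k)\le0$.
\end{lem}

\begin{proof}
Suppose that $\theta:=\varphi_t(P)+H(k)>0$. Add to $\varphi$ a constant and the squared distance from $P$, and shrink $R$ around $P$. We may then assume that $U-\varphi$ vanishes at $P$, is negative elsewhere in $\overline R$, and that
\begin{equation}\label{strict}
\varphi_t+H(k)-L|\varphi_x-k|\ge\theta/2\quad\text{in }\overline R.
\end{equation}
Put
$$
w:=[U-\varphi+\ep]_+ .
$$
For small $\ep>0$, $w$ vanishes near the bottom and the right side of $R$, and also near the left side if $\bar x>y$.

\smallskip\noindent
$(\alpha)$ \emph{We insert $w$ in \eqref{h1}.} For small $\delta>0$ and large $n$, let
$$
h(t)=[\bar t-\delta-t]_+,\qquad\rho_n(x)=\min\{1,[n(x-y)-1]_+\}.
$$
The function $\zeta=\rho_nhw\ge0$ has compact support in $R$, with $\zeta_t\in L^\infty$ and $\zeta_x\in L^1$. The $t$-derivatives of its mollifications converge boundedly a.e., and their $x$-derivatives converge in $L^1$. Since $\eta\in L^1$ and $q\in L^\infty$, \eqref{h1} holds for this $\zeta$. As $h'\le0$, we get
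$$
\iint_R\rho_nh\,\{\eta w_t+qw_x\}\ge-\iint_R\rho_n'\,q\,hw .
$$
If $\bar x>y$, the last integral is zero for large $n$. If $\bar x=y$, it is the mean value of $\int q\,hw\,dt$ over $y+\frac1n<x<y+\frac2n$. As $x\to y^+$, the factor $hw$ converges uniformly to $h\,w(y,\cdot)$, which is a uniform limit of functions $\beta$ as in \eqref{h2}. Since $q$ is bounded, the mean value has upper limit $\le0$. In both cases, therefore,
\begin{equation}\label{tested}
\iint_Rh\,\{\eta w_t+qw_x\}\ge0.
\end{equation}

\smallskip\noindent
$(\beta)$ \emph{The integrand has the opposite sign.} It vanishes a.e.\ outside the set $\{w>0,\ U_x<k\}$. On this set $\eta=k-U_x$ and $q=H(k)-H(U_x)$, so that
$$
w_t=q-\big(\varphi_t+H(k)\big),\qquad w_x=-\eta-(\varphi_x-k).
$$
The products $\eta q$ cancel. By $|q|\le L\eta$ and \eqref{strict},
$$
\eta w_t+qw_x=-\eta\big(\varphi_t+H(k)\big)-q\,(\varphi_x-k)\le-\tfrac\theta2\,\eta .
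$$
Comparing with \eqref{tested} and letting $\delta\to0$, we find that $\eta=0$ a.e.\ in $\{w>0\}$. Thus $U_x\ge k$ a.e.\ in a neighbourhood of $P$ in $\overline R$.

\smallskip\noindent
$(\gamma)$ \emph{Conclusion.} The function $\xi\mapsto L\xi+H(\xi)$ is nondecreasing, so in that neighbourhood
$$
LU_x-U_t=LU_x+H(U_x)\ge Lk+H(k)\quad\text{a.e.}
$$
Integrate along almost every segment of direction $(L,-1)$, and pass by continuity to the one starting at $P$. For small $s>0$ this gives
$$
U(\bar x+Ls,\bar t-s)-U(P)\ge\big(Lk+H(k)\big)s .
$$
The corresponding increment of $\varphi$ is $(Lk-\varphi_t(P))s+o(s)$. Hence $U-\varphi$ increases by at least $\theta s+o(s)$, and $P$ is not a maximum point.
\end{proof}

\subsection{Proof of the correspondence}

\begin{proof}[Proof of Theorem \ref{main}$(i)$]
By \eqref{link1} and Lemma \ref{basic}$(i)$, we have $U_x(\cdot,t)=u(t)$ for every $t$. By Lemma \ref{basic}$(ii)$ and $(iii)$, $U(\cdot,t)$ therefore has a continuous representative $U_j(\cdot,t)$ on each $\overline I_j$, and its jump at $x_j$ is $C_j(t)$. This proves \eqref{link2}.

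By \eqref{link1},
$$
|U_j(x,t)-U_j(x,\sigma)|\le\|H\|_\infty|t-\sigma|
$$
for a.e.\ $x$, hence for all $x\in\overline I_j$. So $U_j\in C(\overline I_j\times[0,T])$. On the line $x=x_j$ the envelopes are $U^*=\max\{U_j,U_{j+1}\}$ and $U_*=\min\{U_j,U_{j+1}\}$; elsewhere both equal the relevant $U_j$. In particular \eqref{ic} holds.

Let $R\subseteq Q$ be a bounded open rectangle in which $u_s=0$. Then $U_x=u_r$ and $U_t=-H(u_r)$ in $R$, and $U\in W^{1,1}(R)$ by Lemma \ref{basic}$(ii)$. Moreover, \eqref{h1} holds for every $k$, by \eqref{ent}.

In view of $(S_1)$, it suffices to check part $(i)$ of Definition \ref{defN}. Let $P=(\bar x,\bar t\,)$ be a maximum point as in that definition. There are three cases; in each we apply Lemma \ref{key} with $r>0$ small.

\smallskip\noindent
$(a)$ \emph{$\bar x\in\Omega\setminus\J$, or $\bar x=x_j$ and $\bar t>t_j$.} Near $P$ we have $u_s=0$, and $U^*$ is continuous. Apply the lemma to $U^*$ in $(\bar x-r,\bar x+r)\times(\bar t-r,\bar t\,)$.

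\smallskip\noindent
$(b)$ \emph{$\bar x=x_j$ and $\bar t\le t_j$.} By $(S_2)$ we may assume $c_j>0$. Then $C_j(\bar t\,)\ge0$, so $U_{j+1}(P)=U^*(P)$. Since $U_{j+1}\le U^*$, the function $U_{j+1}-\varphi$ also has a local maximum at $P$. Apply the lemma to $U_{j+1}$ in $(x_j,x_j+r)\times(\bar t-r,\bar t\,)$. Hypothesis \eqref{h2} is the compatibility condition at $x_j^+$.

\smallskip\noindent
$(c)$ \emph{$\bar x=a$ and $m_1=+\infty$, or $\bar x=b$ and $m_2=-\infty$.} By $(S_2)$ we may assume the former. Apply the lemma to $U_1$ in $(a,a+r)\times(\bar t-r,\bar t\,)$. Hypothesis \eqref{h2} is the boundary condition at $a^+$.

\smallskip
Thus $U$ is a viscosity solution of $(N)$. It is the only one by Theorem \ref{uniq}$(i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(ii)$]
We first note that $(D)$ has an entropy solution which satisfies the compatibility condition. Extend $u_0$ by zero to $\R$. At each finite endpoint of $\Omega$ add a Dirac mass with the sign of the corresponding $m_i$ and with modulus larger than $2\|H\|_\infty T$. Take the solution given by Theorem \ref{exist}. By Lemma \ref{basic}$(i)$, with $\rho$ concentrating at an endpoint, the added masses change by at most $2\|H\|_\infty T$, so they survive until time $T$. The compatibility conditions at $a^+$ and $b^-$ are then the boundary conditions of $(D)$, and the restriction to $\Omega$ is a solution of the required kind.

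Now let $u\in C([0,T];\M(\Omega))$ be any such solution. By part $(i)$, the function \eqref{link1} is the given viscosity solution $U$, and \eqref{link2} holds. In particular $u=U_x$, which also shows that $u$ is unique.
\end{proof}

\section{Waiting time: proof of Theorem \ref{wait}}\label{proof2}

By $(S_2)$ and a translation, we may assume that $J_0(x_j)>0$ and $x_j=0$. Write $\tau=\tau_j$, $V=U_{j+1}$ and $W=U_j$, and fix $r>0$ with $(0,r)\subseteq I_{j+1}$. For $t<\tau$ we have $W(0,t)<V(0,t)$. Hence a local maximum point of $V-\varphi$ relative to $[0,r)\times(0,\tau)$ is a local maximum point of $U^*-\varphi$, even if it lies on $x=0$. At such a point $\varphi_t+H(\varphi_x)\le0$. This is the barrier effect of \cite{HJ}.

As in \cite{BSTT}, we compare $V$ with affine functions. Here we do so on a bounded interval, and increase the slope step by step.

\begin{lem}\label{barrier}
Let $0\le\sigma<\sigma'<\tau$, and let $V(x,\sigma)\le\alpha+kx$ on $[0,r]$.
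\begin{itemize}
\item[$(i)$] If $H\ge-\mu$ on $[k,\infty)$, then $V\le\alpha+kx+\mu(t-\sigma)$ in $[0,r]\times[\sigma,\sigma']$.
\item[$(ii)$] If $V\le\alpha+kx-H(k)(t-\sigma)$ on $\{r\}\times[\sigma,\sigma']$, then the same inequality holds in $[0,r]\times[\sigma,\sigma']$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\varphi$ be the asserted bound plus $\ep/(\sigma'-t)$; in case $(i)$ add also $\ep/(r-x)$. Then $\varphi_t+H(\varphi_x)>0$, so $V-\varphi$ has no local maximum in $[0,r)\times(\sigma,\sigma')$. It is negative near $t=\sigma$, $t=\sigma'$ and $x=r$, hence everywhere. Let $\ep\to0$ and use the continuity of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wait}$(i)$]
Fix $t\in(0,\tau)$ and $\ep>0$. For all large $k$, Lemma \ref{barrier}$(ii)$ applies with $\sigma=0$, $\sigma'=t$ and $\alpha=V(0,0)+\ep$. Therefore
$$
V(0,t)\le V(0,0)-t\limsup_{\xi\to\infty}H(\xi).
$$
The composition of $(S_1)$ and $(S_2)$ preserves upward jumps, exchanges their two sides and replaces $H$ by $-H$. It turns the last inequality into
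\begin{equation}\label{left}
W(0,t)\ge W(0,0)-t\liminf_{\xi\to\infty}H(\xi).
\end{equation}
Thus $0<J_t(0)\le J_0(0)-At$ for all $t<\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wait}$(ii)$]
By part $(i)$ we may assume that $H$ has a limit $\ell$ at $+\infty$. Replacing $H$ by $H-\ell$ and $U$ by $U+\ell t$, we may take $\ell=0$. Suppose that $\tau=\infty$.

Starting from $k_0=0$, define
$$
\mu_n=\sup_{\xi\ge k_n}|H(\xi)|>0,\qquad k_{n+1}=\max\{\xi\mid|H(\xi)|=\mu_n/2\}.
$$
Then $k_{n+1}>k_n$ and $\mu_{n+1}=\mu_n/2$. Moreover $k_n\to\infty$, since otherwise $H$ would vanish on a half-line. So the series $\sum(k_{n+1}-k_n)$ diverges over the indices with $H(k_{n+1})>0$, or over those with $H(k_{n+1})<0$. By the symmetry used for \eqref{left}, we may assume that it diverges over $\mathcal N=\{n\mid H(k_{n+1})=\mu_n/2\}$.

Let $\alpha_0=\max_{[0,r]}V(\cdot,0)$. We claim that there are times $\sigma_n\ge0$ such that
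\begin{equation}\label{step}
V(x,\sigma_n)\le\alpha_n+k_nx\ \text{ on }[0,r],\qquad\alpha_n:=\alpha_0-\frac r3\sum_{i\in\mathcal N,\ i<n}(k_{i+1}-k_i).
\end{equation}
Take $\sigma_0=0$, and assume \eqref{step} for some $n$. If $n\notin\mathcal N$, take $\sigma_{n+1}=\sigma_n$. If $n\in\mathcal N$, let
$$
d=\frac{2r(k_{n+1}-k_n)}{3\mu_n},\qquad\sigma_{n+1}=\sigma_n+d.
$$
By Lemma \ref{barrier}$(i)$ and the choice of $d$, for $0\le s\le d$ we have
$$
V(r,\sigma_n+s)\le\alpha_n+k_nr+\mu_ns\le\alpha_n+k_{n+1}r-\tfrac12\mu_ns .
$$
Since $H(k_{n+1})=\mu_n/2$, Lemma \ref{barrier}$(ii)$ with $k=k_{n+1}$ gives
$$
V(x,\sigma_{n+1})\le\alpha_n-\tfrac12\mu_nd+k_{n+1}x=\alpha_{n+1}+k_{n+1}x ,
$$
which proves the claim.

It follows that $V(0,\sigma_n)\le\alpha_n\to-\infty$. On the other hand, \eqref{left} gives $V(0,t)>W(0,t)\ge W(0,0)$ for all $t$, a contradiction.
\end{proof}

\end{document}
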